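\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\pa=\partial
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Analyticity of the steady Prandtl equation]{Analyticity and optimal Gevrey regularity of the steady Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Oleinik's solution of the steady Prandtl equation is real analytic up to the wall if the pressure is analytic. No sign is imposed on the pressure gradient. For a pressure of Gevrey class $s$, the solution is of class $s$ in $x$ and of class $\max\{1,(s+1)/3\}$ in $y$, and both exponents are optimal. For a class of favorable pressures, the estimates hold uniformly as $x\to\infty$.
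\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the steady Prandtl equation
\begin{equation}\label{P}
\left\{\begin{aligned}
&u\pa_xu+v\pa_yu-\pa_y^2u=-p'(x),\qquad 0<x<X^*,\ y>0,\\
&\pa_xu+\pa_yv=0,\\
&u|_{y=0}=v|_{y=0}=0.
\end{aligned}\right.
\end{equation}
It is usually supplemented by the condition $u(x,y)\to U(x)$ as $y\to\infty$. The outer velocity $U>0$ and the pressure $p$ are smooth and obey Bernoulli's law $UU'+p'=0$. We call a solution \emph{classical} if $u,v$ are continuous up to $y=0$ and $u_x,u_y,u_{yy},v_y$ are continuous for $y>0$.

The basic existence result is due to Oleinik \cite[Theorem 2.1.1]{OS}. Let $\cK$ be the set of $u_0\in C_b^{2,\alpha}([0,\infty))$, $\alpha>0$, which are positive for $y>0$ and satisfy
\[
u_0(0)=0,\qquad u_0'(0)>0,\qquad u_0(+\infty)=U(0),\qquad u_0''(y)-p'(0)=O(y^2)\ \text{ as }y\to0 .
\]

\begin{theorem}[Oleinik]\label{thm:O}
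For $u_0\in\cK$ there are $X^*\in(0,\infty]$ and a classical solution of \eqref{P} with $u(0,\cdot)=u_0$ and $u(x,+\infty)=U(x)$. For every $X<X^*$, the function $u$ is bounded and continuous on $[0,X]\times[0,\infty)$ and positive for $y>0$, and $u_y$ has a positive lower bound on $[0,X]\times[0,y_0]$ for some $y_0>0$. If $p'\le0$, then $X^*=\infty$.
\end{theorem}

Three questions about the regularity of this solution arise.
\begin{itemize}
\item {\bf Problem 1.} Is it smooth up to the wall for every pressure, as long as it exists?
\item {\bf Problem 2.} Is it analytic when $p$ is analytic? What is its exact Gevrey regularity?
\item {\bf Problem 3.} How large are its derivatives for large $x$ and $y$?
\end{itemize}

On Problem 1, Guo and Iyer \cite{GI} obtained higher regularity for small $x$. The work closest to ours is that of Wang and Zhang \cite{WZ}. They proved that if $p'\le0$, then every derivative of $u$ is bounded on $[\epsilon,X]\times[0,Y]$. Their argument uses the sign of $p'$ in a maximum principle, and it does not track the dependence of the bounds on the order of the derivative or on $X,Y$. More recently, Jia, Lei and Yuan \cite{JLY2} proved smoothness up to the wall for monotone solutions of the unsteady equation with constant pressure. When $p'>0$, the solution may separate and become singular at $X^*$; see \cite{DM,SWZ,DGIM}.

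We know of no earlier result on Problem 2. On Problem 3, Serrin \cite{Se} proved convergence to self-similar profiles. Rates of convergence and derivative estimates were obtained in \cite{I1,I2,WZ2,JLY1,GZ} under closeness or decay assumptions on $u_0$.

As in most of these works, we use the von Mises variables
\[
\psi=\int_0^yu(x,z)\,dz,\qquad w(x,\psi)=u^2(x,y),
\]
in which \eqref{P} becomes the degenerate parabolic problem
\begin{equation}\label{VM}
\pa_xw-\sqrt w\,\pa_\psi^2w=-2P,\qquad w(x,0)=0,\qquad\text{where } P=p'.
\end{equation}
For $P=0$ this is a form of the porous medium equation. Its regularity at a Dirichlet boundary was studied by Jin, Ros-Oton and Xiong \cite{JRX}.

Our results need no information at $x=0$. We say that a classical solution of \eqref{P} is \emph{attached} if for each compact interval $I\subset(0,X^*)$ there is $c>0$ with
\begin{equation}\label{att}
c\min\{y,1\}\le u(x,y)\le c^{-1}\quad\text{on }I\times[0,\infty).
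\end{equation}
The solution of Theorem \ref{thm:O} is attached, whatever the sign of $p'$ (Lemma \ref{lem:size}). For $s\ge1$ we write $f\in G^s$ if $|f^{(k)}|\le C^{k+1}k!^s$ on each compact interval, so that $G^1$ is the analytic class. We put
\[
\sigma(s)=\max\Big\{1,\frac{s+1}3\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Every attached solution is smooth on $(0,X^*)\times[0,\infty)$, and for each compact interval $I\subset(0,X^*)$,
\begin{equation}\label{main}
|\pa_x^k\pa_y^mu(x,y)|\le C_{k,m}(1+y)^k\quad\text{on }I\times[0,\infty),\qquad k,m\ge0.
\end{equation}
If $p\in G^s$ with $s\ge1$, then one can take
\begin{equation}\label{Ckm}
C_{k,m}=C^{k+m+1}\,k!^{s}\,m!^{\sigma(s)}.
\end{equation}
\end{theorem}

The exponent of $k!$ is optimal because $p'=u_{yy}(x,0)$. For $s\le2$ the exponent of $m!$ cannot be lowered, since the Taylor series of the Blasius profile has a finite radius of convergence \cite{We}. For $s>2$ its optimality follows from a pointwise converse.

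\begin{theorem}\label{thm:conv}
Let $u$ be a solution that is smooth up to the wall near $(x,0)$, and let $\sigma\ge1$. Suppose that $|u_y(x,0)|\ge\tau_*>0$ and $|\pa_y^mu(x,0)|\le K^{m+1}m!^\sigma$ for all $m$. Then
\[
|p^{(k+1)}(x)|\le C^{k+1}k!^{3\sigma-1}\quad\text{for all }k\ge0,\qquad C=C(K,\sigma,\tau_*).
\]
\end{theorem}

The two theorems together settle Problem 2.

\begin{corollary}
An attached solution is real analytic on $(0,X^*)\times[0,\infty)$ if and only if $p$ is analytic. For $\sigma\ge1$, it is of class $G^\sigma$ in $y$ up to the wall, locally uniformly in $x$, if and only if $p\in G^{3\sigma-1}$. In particular, it is analytic in $y$ in this sense if and only if $p\in G^2$.
\end{corollary}

We turn to Problem 3. The factor $(1+y)^k$ in \eqref{main} cannot be removed: for $k=1$ its exponent is optimal even for analytic favorable pressures (Proposition \ref{prop:growth}). To describe large $x$, let
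\[
\ell(x)=\Big(\int_0^xU\Big)^{1/2},\qquad L(x)=\frac{\ell^2}{U},\qquad \delta(x)=\frac{\ell}{U}.
\]
Here $L$ is the tangential length scale of the layer and $\delta$ is its thickness.

\begin{theorem}\label{thm:unif}
Let $X^*=\infty$ and $p'\le0$, and suppose that $|U^{(k)}|\le K_kUL^{-k}$ on $[1,\infty)$ for all $k\ge1$. Then every attached solution satisfies
\[
|\pa_x^k\pa_y^mu|\le C_{k,m}\,U\,L^{-k}\delta^{-m}\Big(1+\frac y\delta\Big)^k\quad\text{on }[2,\infty)\times[0,\infty).
\]
If $K_k=K^kk!^s$, then $C_{k,m}$ can be taken as in \eqref{Ckm}.
\end{theorem}

The hypothesis holds with $s=1$ for $U=(1+x)^a$, $a\ge0$, and for $U=e^x$. For $U\equiv1$ and any $u_0\in\cK$ we obtain the derivative bounds of the Blasius flow,
\[
|\pa_x^k\pa_y^mu|\le C^{k+m+1}k!\,m!\;x^{-k-m/2}\big(1+y/\sqrt x\big)^k,\qquad x\ge2,
\]
with no closeness, monotonicity or decay rate required of $u_0$.

Finally, for $s\ge2$ the regularity is a local property. It requires no information away from the wall, so it also applies to flows with reversal.

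\begin{theorem}\label{thm:loc}
\emph{(a)} Let $u$ be a classical solution near a wall point $(x_1,0)$. Suppose that $u_y$ is continuous up to the wall and $u_y(x_1,0)\ne0$. Then $u$ is smooth up to the wall near $(x_1,0)$. If $p\in G^s$ with $s\ge2$, then \eqref{main} and \eqref{Ckm} hold near this point.

\emph{(b)} If $p,\tau\in G^2$ near $x_1$, there is a smooth solution near $(x_1,0)$ with $u_y(x,0)=\tau(x)$.
\end{theorem}

Part (b) shows that the restriction $s\ge2$ in (a) is necessary. Thus the analyticity in $x$ given by Theorem \ref{thm:main} is a global effect. An example in Section \ref{sec:loc} shows that the condition $u_y(x_1,0)\ne0$ cannot be dropped either. We make no claim about the behavior at the separation point itself.

The proof of Theorem \ref{thm:main} has three steps. In Section \ref{sec:low} we adapt Krylov's boundary estimate \cite{Kr} to \eqref{VM} and invert the linearized operator in weighted H\"older spaces. In Section \ref{sec:high} we use Angenent's parameter trick \cite{A1,A2}, with cutoff translations in the spirit of \cite{EPS}. This gives regularity in $x$, and analyticity in $y$ on a complex sector with vertex at the wall. In Section \ref{sec:wall} we reach the vertex by applying the method of majorants to Taylor remainders on this sector. The remaining sections contain the proofs of the other three theorems.

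\section{Lower order regularity estimates}\label{sec:low}

We write $\rho(\psi)=\psi/(1+\psi)$, and $f\approx g$ means $C^{-1}g\le f\le Cg$. For uniformly parabolic equations $\phi_t-a\phi_{\xi\xi}=f$ we use the following standard facts \cite{KS,Li}:
\begin{itemize}
\item the Krylov--Safonov H\"older estimate, which needs only the ellipticity bounds and $\sup|\phi|+\sup|f|$;
\item the Harnack inequality $\phi(z)\le C(\phi(z')+\sup|f|)$ for $\phi\ge0$ and interior points $z,z'$, with $z$ strictly earlier than $z'$;
\item for H\"older coefficients, the interior Schauder estimates and the solvability of the Dirichlet problem on rectangles, also with a zeroth order term.
\end{itemize}

For a classical solution, integration of $u_x+v_y=0$ gives $\pa_x\psi=-v$. Hence
\[
w_\psi=2u_y,\qquad \sqrt w\,w_{\psi\psi}=2u_{yy},\qquad w_x=2(u_{yy}-P),
\]
and $w$ is a classical solution of \eqref{VM}. For any $L_1,V>0$ the equations are invariant under
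\begin{equation}\label{scal}
x=x_1+L_1\tilde x,\quad y=\sqrt{L_1/V}\,\tilde y,\quad \psi=\sqrt{L_1V}\,\tilde\psi,\quad u=V\tilde u,\quad p=V^2\tilde p.
\end{equation}

\begin{lemma}\label{lem:size}
\emph{(a)} If $w+|P|\le\Lambda$ for $x_0\le x\le x_0+1$, then $w(x_0+1,\cdot)\le C(\Lambda)\rho$.

\emph{(b)} An attached solution satisfies $w\approx\rho$ on $I\times(0,\infty)$ for each compact $I\subset(0,X^*)$.

\emph{(c)} The solution of Theorem \ref{thm:O} is attached.
\end{lemma}

\begin{proof}
(a) Put $t=x-x_0$ and $\zeta=\psi/t$. On the triangle $0<\psi<t\le1$ let $\bar w=K(\zeta-\frac23\zeta^{3/2})$. This function is concave in $\psi$, and $\bar w\ge K\zeta/3$. For $K$ large depending on $\Lambda$,
\[
\bar w_x-\sqrt{\bar w}\,\bar w_{\psi\psi}\ge t^{-2}\big(\tfrac14K^{3/2}-K\big)>2\Lambda .
\]
Moreover $\limsup(w-\bar w)\le0$ on the sides $\psi=0$ and $\psi=t$, including the vertex. At a positive maximum of $w-\bar w$ we would have
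\[
-2P\ge\bar w_x-\sqrt w\,\bar w_{\psi\psi}\ge\bar w_x-\sqrt{\bar w}\,\bar w_{\psi\psi}>2\Lambda,
\]
which is impossible. So $w(x_0+1,\psi)\le K\psi$ for $\psi\le1$, and (a) follows.

(b) The upper bound follows from (a) and \eqref{scal}. It gives $\pa_y\psi\le C\sqrt\psi$, hence $\psi\le Cy^2$. Now \eqref{att} gives the lower bound.

(c) On $[0,X]\times(0,\infty)$ the function $z=w-U^2$ is a bounded solution of $z_x=\sqrt w\,z_{\psi\psi}$, and $z(0,+\infty)=0$. By the maximum principle, $|z|\le\epsilon+C_\epsilon e^{Mx-\psi}$ for every $\epsilon>0$, where $M=\sup\sqrt w$. So $u$ has a positive lower bound on $\{\psi\ge R\}$ for some $R$. The set $\{x\le X,\ \psi\le R\}$ is compact in the variables $(x,y)$, since $\psi$ is continuous and increases to infinity with $y$. On this set, \eqref{att} follows from the positivity of $u$ and the lower bound on $u_y$.
\end{proof}

By Lemma \ref{lem:size} and \eqref{scal}, we may work under the following normalization, with $\Lambda\ge2$:
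\begin{equation}\label{H}
\Lambda^{-1}\rho\le w\le\Lambda\rho\ \text{ on }[-4,1]\times(0,\infty),\qquad \|P\|_{C^2([-4,1])}\le\Lambda .
\end{equation}
Until the end of Section \ref{sec:high}, constants depend only on $\Lambda$ unless stated otherwise. We set $a=\sqrt w$, so that $\Lambda^{-1}\psi^{1/2}\le a\le\Lambda\psi^{1/2}$ for $\psi\le1$. For $x_0\in[-2,0]$ let $B_r=[x_0-r^{3/2},x_0]\times(0,r]$.

\begin{lemma}\label{lem:kry}
There is $\beta\in(0,\frac12)$ with the following property. If $\phi$ is real and satisfies $|\phi|\le K\psi$ and $|\phi_x-a\phi_{\psi\psi}|\le K\psi^{\beta-1/2}$ in $B_1$, then
\[
\operatorname*{osc}_{B_r}\,\frac\phi\psi\le CKr^\beta,\qquad 0<r\le1.
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. For the moment let $\beta\in(0,\frac12)$ be arbitrary. Put $\psi_*=1/(4\Lambda)$ and $\nu=\psi_*/2$. We claim that if $h\ge0$ and $|h_x-ah_{\psi\psi}|\le K\psi^{\beta-1/2}$ in $B_1$, then
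\begin{equation}\label{hopf}
h/\psi\ge c\,h(-\tfrac12,\tfrac12)-C_\beta K\quad\text{in }B_\nu,
\end{equation}
where $c\in(0,1)$ does not depend on $\beta$.

On the rectangle $[-\frac14,0]\times[0,\psi_*]$ consider
\[
b=(1+8x)\psi+4\Lambda\psi^2,\qquad e=\Lambda K\beta^{-1}(\psi-\psi^{1+\beta})\ge0.
\]
Then $b_x-ab_{\psi\psi}\le8\psi-8\psi^{1/2}\le0$ and $-ae_{\psi\psi}\ge K\psi^{\beta-1/2}$. Also $b\le0$ for $x=-\frac14$ and for $\psi=0$, while $b\le1$ for $\psi=\psi_*$. Let $h_*=\min_{[-1/4,0]}h(\cdot,\psi_*)$. The maximum principle gives $h+e\ge h_*b$. We have $b\ge\psi/2$ in $B_\nu$, and $h(-\frac12,\frac12)\le C(h_*+K)$ by the Harnack inequality. This proves \eqref{hopf}.

Let $M_r$ and $m_r$ be the supremum and infimum of $\phi/\psi$ in $B_r$. The function $\phi_r=r^{-1}\phi(r^{3/2}x,r\psi)$ satisfies a differential inequality of the same form in $B_1$, with $Kr^\beta$ in place of $K$. Apply \eqref{hopf} to $\phi_r-m_r\psi$ and to $M_r\psi-\phi_r$, and add the results. We get
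\[
M_{\nu r}-m_{\nu r}\le(1-\tfrac c2)(M_r-m_r)+2C_\beta Kr^\beta .
\]
Choose $\beta$ so that $\nu^\beta>1-\frac c2$, and iterate.
\end{proof}

We fix this $\beta$. Given $z_0=(x_0,\psi_0)$, let
\[
r=\rho(\psi_0),\qquad T(t,\xi)=(x_0+r^{3/2}t,\ \psi_0+r\xi),\qquad Q_R=(-R^2,0]\times(-R,R).
\]
On $T(Q_{1/2})$ we have $r/2\le\rho\le3r/2$. The map $T$ turns $\pa_x-a\pa_\psi^2$ into $r^{-3/2}(\pa_t-r^{-1/2}a\,\pa_\xi^2)$, which is uniformly parabolic on $Q_{1/2}$. By the Krylov--Safonov estimate, there is $\alpha\in(0,1)$ such that $r^{-1}w\circ T$ is bounded in the parabolic H\"older space $C^\alpha(Q_{1/4})$ for $-3\le x_0\le0$.

Let $D=[-2,0]\times(0,\infty)$. For $\gamma\in\mathbb R$, let $\cC_\gamma$ be the Banach space of complex functions on $D$ with finite norm
\[
\|f\|_\gamma=\sup_{z_0\in D}r^{-\gamma}\|f\circ T\|_{C^\alpha(Q_{1/4}\cap T^{-1}D)} .
\]
Replacing $Q_{1/4}$ by $Q_{1/2}$ gives an equivalent norm. We have $\|fg\|_{\gamma+\gamma'}\le\|f\|_\gamma\|g\|_{\gamma'}$, and $\cC_\gamma\subset\cC_{\gamma'}$ for $\gamma\ge\gamma'$. Bounded Lipschitz functions belong to $\cC_0$, and $\|w^\gamma\|_\gamma\le C_\gamma$. Define
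\[
\|\phi\|_E=\|\phi\|_1+\|\phi_\psi\|_0+\|\phi_{\psi\psi}\|_{\beta-1}+\|\phi_x\|_{\beta-1/2}.
\]

\begin{lemma}\label{lem:sch}
Let $\phi_x-a\phi_{\psi\psi}=f$ on $[-3,0]\times(0,\infty)$. Suppose that $|\phi|\le K\rho$ and $\|f\|_{\beta-1/2}\le K$, where the norm is taken over this larger strip. Then $\|\phi\|_E\le CK$. In particular, $\|w\|_E\le C$.
\end{lemma}

\begin{proof}
For each $z_0\in D$ there is a constant $\tau$ with $|\tau|\le CK$ and $|\phi-\tau\psi|\le CKr^{1+\beta}$ on $T(Q_{1/2})$. For $\psi_0\le\frac12$ this follows from Lemma \ref{lem:kry}, because $T(Q_{1/2})\subset B_{3\psi_0/2}$. For $\psi_0>\frac12$ take $\tau=0$. The function $\tilde\phi=r^{-1-\beta}(\phi-\tau\psi)\circ T$ solves
\[
\tilde\phi_t-r^{-1/2}a\,\tilde\phi_{\xi\xi}=r^{1/2-\beta}f\circ T\quad\text{in }Q_{1/2}.
\]
The Schauder estimate gives $\|\tilde\phi\|_{C^{2+\alpha}(Q_{1/4})}\le CK$. Scaling back yields the four required bounds.
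\end{proof}

\begin{lemma}\label{lem:uniq}
Let $Z$ be a real classical solution of $Z_x=AZ_{\psi\psi}+bZ_\psi+cZ$ in $D$, where $A\approx\rho^{1/2}$, $|b|\le C\rho^{1/2}$ and $|c|\le C\rho^{\beta-3/2}$. If $|Z|\le C\rho$ and $Z=0$ for $x\le-1$, then $Z=0$.
\end{lemma}

\begin{proof}
Let $\bar Z=e^{Mx}\psi^{1/2}$. Then
\[
\bar Z_x-A\bar Z_{\psi\psi}-b\bar Z_\psi-c\bar Z=\Big(M+\frac A{4\psi^2}-\frac b{2\psi}-c\Big)\bar Z .
\]
For small $\psi$, the term $A/(4\psi^2)\approx\psi^{-3/2}$ dominates the last two terms. So the right side is positive in $D$ if $M$ is large. Hence $Z/\bar Z$ has no positive maximum and no negative minimum. Since $Z/\bar Z\to0$ uniformly as $\psi\to0$ and as $\psi\to\infty$, we get $Z=0$.
\end{proof}

Let $E_0$ and $F_0$ be the Banach spaces of functions on $D$ that vanish for $x\le-1$ and have finite norm $\|\cdot\|_E$ and $\|\cdot\|_{\beta-1/2}$, respectively. The linearization of \eqref{VM} is
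\[
\cL=\pa_x-a\pa_\psi^2-q,\qquad q=\frac{w_{\psi\psi}}{2a},\qquad \|q\|_{\beta-3/2}\le C .
\]

\begin{proposition}\label{prop:iso}
The operator $\cL:E_0\to F_0$ is an isomorphism, and $\|\cL^{-1}\|\le C$.
\end{proposition}

\begin{proof}
Boundedness follows from the product rule, and injectivity from Lemma \ref{lem:uniq}. For surjectivity, let $\gamma=\beta/2$ and $B(\psi)=\psi(1+\psi^\gamma)^{-1/\gamma}\approx\rho$. Then
\[
-B''=(1+\gamma)\psi^{\gamma-1}(1+\psi^\gamma)^{-2-1/\gamma}>0 .
\]
Near $\psi=0$ we have $-aB''\approx\psi^{\gamma-1/2}$, which dominates $|qB|+\rho^{\beta-1/2}\le C\psi^{\beta-1/2}$. So $\bar B=e^{M(x+2)}B$ satisfies $\cL\bar B\ge\rho^{\beta-1/2}$ in $D$ for large $M$.

Let $f\in F_0$ be real with norm at most $1$. Solve $\cL\phi_n=f$ on $[-2,0]\times[1/n,n]$ with zero initial and lateral data. Then $|\phi_n|\le\bar B$, and $\phi_n=0$ for $x\le-1$. By the interior estimates, a subsequence converges to a solution $\phi$ in $D$ with $|\phi|\le C\rho$. The Schauder estimate for $\cL$ on the cylinders $T(Q_{1/2})$ gives $\|\phi\|_1\le C$. Hence $\|f+q\phi\|_{\beta-1/2}\le C$. Extend $\phi$ by zero for $x<-2$ and apply Lemma \ref{lem:sch}.
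\end{proof}

\section{Higher order regularity estimates}\label{sec:high}

The aim of this section is the following result.

\begin{proposition}\label{prop:high}
Assume \eqref{H}. There is $\kappa\in(0,1)$ such that the following holds for every $y_0>0$, with $d=\min\{y_0,1\}$. The function $u$ is smooth near $(0,y_0)$. Each $\pa_x^ku(0,\cdot)$ extends holomorphically to the disc $|y-y_0|<\kappa d$, where it satisfies
\[
|\pa_x^ku(0,y)|\le C_k(1+y_0)^kd .
\]
The constant $C_k$ depends only on $k$, $\Lambda$ and $\|P\|_{C^{k+1}}$. If $|P^{(j)}|\le K^{j+1}j!^s$ on $[-4,1]$ for all $j$, then $C_k=C^{k+1}k!^s$ with $C=C(\Lambda,K,s)$.
\end{proposition}

Fix a smooth function $0\le\chi(x)\le1$ with $\chi=0$ for $x\le-1$ and $\chi=1$ for $x\ge-\frac12$. Let $\cX$ be the Banach space of complex Lipschitz functions on $[-2,0]$ that vanish for $x\le-1$. For small real $\lambda$ put
\[
g_\lambda(x)=P(x+\lambda\chi(x))-P(x).
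\]
This is a smooth curve in $\cX$, and $\|g_\lambda\|\le C|\lambda|$. We write $\theta=(\lambda,\mu,g)\in\mathbb C^2\times\cX$ and $|\theta|=|\lambda|+|\mu|+\|g\|$.

\begin{lemma}\label{lem:par}
There are $\epsilon_0>0$ and a holomorphic map $\Phi:\{|\theta|<\epsilon_0\}\to E_0$, real for real $\theta$, such that $\|\Phi(\theta)\|_E\le C|\theta|$ and
\begin{equation}\label{par}
w\big(x+\lambda\chi(x),\ \psi+\mu\chi(x)\rho(\psi)\big)=w(x,\psi)+\Phi(\lambda,\mu,g_\lambda)(x,\psi)
\end{equation}
for all real $\lambda,\mu$ with $|(\lambda,\mu,g_\lambda)|<\epsilon_0$.
\end{lemma}

\begin{proof}
With $J=1+\mu\chi\rho'$ and $W=w+\phi$, define
\[
\cN(\theta,\phi)=W_x-\frac{\mu\chi'\rho}{J}W_\psi-(1+\lambda\chi')\Big[\sqrt W\Big(\frac{W_{\psi\psi}}{J^2}-\frac{J_\psi W_\psi}{J^3}\Big)-2P-2g\Big].
\]
Here $\sqrt W=a(1+\phi/w)^{1/2}$ and $J^{-1}$ are given by power series in the Banach algebra $\cC_0$. By Lemma \ref{lem:sch} and the product rule, every term lies in $\cC_{\beta-1/2}$. For $x\le-1$ the expression vanishes by \eqref{VM}. So $\cN$ is a bounded holomorphic map from a ball of fixed radius in $(\mathbb C^2\times\cX)\times E_0$ into $F_0$. It satisfies $\cN(0,0)=0$ and $D_\phi\cN(0,0)=\cL$.

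Let $\mathcal T_\theta(\phi)=\phi-\cL^{-1}\cN(\theta,\phi)$. Cauchy's estimates give
\[
\|\mathcal T_\theta(0)\|_E\le C|\theta|,\qquad \|D\mathcal T_\theta(\phi)\|\le C(|\theta|+\|\phi\|_E).
\]
Hence $\mathcal T_\theta$ is a contraction of a small fixed ball when $|\theta|<\epsilon_0$. Its fixed point $\Phi(\theta)$ is the uniform limit of the iterates $\mathcal T_\theta^n(0)$. It is therefore holomorphic in $\theta$, real for real $\theta$, and of norm at most $C|\theta|$.

Let $W_1$ and $W_2$ be the left and right sides of \eqref{par}. Both are comparable to $\rho$, and both equal $w$ for $x\le-1$. By the chain rule, $W_1$ is a classical solution of the equation $\cN=0$ with $\theta=(\lambda,\mu,g_\lambda)$. So is $W_2$. Their difference solves an equation as in Lemma \ref{lem:uniq}, with
\[
A=(1+\lambda\chi')\frac{\sqrt{W_1}}{J^2},\qquad b=\frac{\mu\chi'\rho}{J}-\frac{AJ_\psi}{J},\qquad
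c=\frac{1+\lambda\chi'}{\sqrt{W_1}+\sqrt{W_2}}\Big(\frac{\pa_\psi^2W_2}{J^2}-\frac{J_\psi\pa_\psi W_2}{J^3}\Big).
\]
The bound on $c$ follows from $\|W_2\|_E\le C$. Thus $W_1=W_2$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $H$ be holomorphic, with $|H|\le M$, on the ball of radius $R\le1$ about the origin of a complex Banach space. Let $\Gamma$ be a smooth curve with $\Gamma(0)=0$ and $\|\Gamma^{(j)}(0)\|\le K^jj!^s$ for $1\le j\le k$. Then
\[
|(H\circ\Gamma)^{(k)}(0)|\le M\big(3e^{s-1}K/R\big)^kk!^s .
\]
\end{lemma}

\begin{proof}
We may replace $\Gamma$ by its Taylor polynomial of degree $k$. Since $j!^{s-1}\le k^{(s-1)j}$, this polynomial has norm at most $R/2$ on the complex disc of radius $R/(3Kk^{s-1})$. Apply Cauchy's estimate on this disc and use $k^k\le e^kk!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $\psi_0=\psi(0,y_0)$. Since $y_0=\int_0^{\psi_0}w(0,\psi)^{-1/2}d\psi$, we have $u(0,y_0)\approx\rho(\psi_0)^{1/2}\approx d$. Put
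\[
W_\theta(\psi)=w(0,\psi)+\Phi(\theta)(0,\psi),\qquad Y(\theta)=\int_0^{\psi_0}(1+\mu\rho')\,W_\theta^{-1/2}\,d\psi .
\]
We have $|W_\theta/w(0,\cdot)-1|\le C|\theta|$. So, after decreasing $\epsilon_0$, the function $Y$ is holomorphic and $|Y|\le Cy_0$. For real $\theta=(\lambda,\mu,g_\lambda)$, the identity \eqref{par} at $x=0$ gives
\begin{equation}\label{Y}
Y(\theta)=\int_0^{\psi_0+\mu\rho(\psi_0)}\frac{d\psi}{\sqrt{w(\lambda,\psi)}},\qquad\text{hence}\qquad u(\lambda,Y(\theta))=W_\theta(\psi_0)^{1/2}.
\end{equation}
In particular,
\[
\pa_\mu Y(0,\mu,0)=\rho(\psi_0)\,W_{(0,\mu,0)}(\psi_0)^{-1/2}
\]
for real $\mu$, and then for complex $\mu$ by analytic continuation. Let $d'=\rho(\psi_0)/u(0,y_0)\approx d$. Using Cauchy's estimate in $(\lambda,g)$ and $y_0\le d(1+y_0)$, we obtain for $|\theta|<\epsilon_0/2$
\[
|Y(\theta)-y_0-d'\mu|\le Cd|\mu|^2+Cd(1+y_0)(|\lambda|+\|g\|).
\]

Fix $\epsilon_1$ small and then $\kappa$ small, both depending only on $\Lambda$. Suppose that
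\begin{equation}\label{dom}
|\eta|<\kappa d,\qquad |\lambda|+\|g\|<\frac{\kappa}{1+y_0}.
\end{equation}
By Rouch\'e's theorem, the equation $Y(\lambda,\mu,g)=y_0+\eta$ has exactly one root $\mu$ in $|\mu|<\epsilon_1$, and this root is simple. It is therefore holomorphic in $(\eta,\lambda,g)$, and real for real arguments. Substituting it into $W_\theta(\psi_0)^{1/2}$, we obtain a holomorphic function $\cU$ on the set \eqref{dom} with $|\cU|\le Cd$. By \eqref{Y},
\[
u(\lambda,y_0+\eta)=\cU(\eta,\lambda,g_\lambda)\quad\text{for real $\eta,\lambda$ with $(\eta,\lambda,g_\lambda)$ in \eqref{dom}.}
\]
So $u$ is smooth near $(0,y_0)$, and $\pa_x^ku(0,y_0+\eta)$ extends holomorphically to $|\eta|<\kappa d$.

Finally, apply Lemma \ref{lem:comp} to $H=\cU(\eta,\cdot)$, $\Gamma(\lambda)=(\lambda,g_\lambda)$ and $R=\kappa/(1+y_0)$. For $j\ge1$ we have $\pa_\lambda^jg_\lambda|_{\lambda=0}=\chi^jP^{(j)}$, whose norm in $\cX$ is at most $C(j\|P^{(j)}\|_\infty+\|P^{(j+1)}\|_\infty)$. This gives the stated bounds. In the smooth case one takes $s=1$ and lets $K$ depend on $k$.
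\end{proof}

\section{Regularity up to the wall}\label{sec:wall}

In this section we prove Theorem \ref{thm:main}. We first introduce the majorants. Let $s\ge1$, $\vartheta=\min\{s,2\}$ and $A,B\ge1$, and set
\[
N(k,n)=\Big(\frac{(3k+n)!^s}{n!^\vartheta}\Big)^{1/3},\qquad M(k,n)=\frac{A^nB^kN(k,n)}{(k+1)^2(n+1)^2}.
\]

\begin{lemma}\label{lem:maj}
There is an absolute constant $C_*$ such that for all $k,n\ge0$,
\begin{gather}
k!^sn!^{\sigma(s)-1}\le N(k,n)\le4^{s(k+n)}k!^sn!^{\sigma(s)-1},\label{m1}\\
\sum_{i=0}^k\sum_{j=0}^n\binom ki\frac{M(i+1,j)M(k-i,n-j)}{j+1}\le C_*(n+3)\frac{B}{A^3}M(k,n+3).\label{m2}
\end{gather}
If $s\ge2$, then also
\begin{equation}\label{m3}
(n+2)(n+3)M(k,n+3)\le24\,\frac{A^3}{B}M(k+1,n).
\end{equation}
\end{lemma}

\begin{proof}
We have $k!^3n!\le(3k+n)!\le4^{3k+n}k!^3n!$ and $(s-\vartheta)/3=\sigma(s)-1$. This gives \eqref{m1}. Next,
\begin{equation}\label{shift}
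N(k+1,n)=\big[(n+1)(n+2)(n+3)\big]^{\vartheta/3}N(k,n+3),
\end{equation}
which gives \eqref{m3}.

Vandermonde's identity implies $\binom ki^3\binom nj\le\binom{3k+n}{3i+j}$. Since $1\le\vartheta\le s$, it follows that
\[
\binom kiN(i,j)N(k-i,n-j)=\binom ki\binom nj^{\vartheta/3}\binom{3k+n}{3i+j}^{-s/3}N(k,n)\le N(k,n).
\]
By \eqref{shift}, $N(i+1,j)\le(j+2)^2N(i,j+3)$. Therefore
\[
\binom ki\frac{N(i+1,j)N(k-i,n-j)}{j+1}\le\frac{(j+2)^2}{j+1}N(k,n+3)\le2(n+3)N(k,n+3).
\]
Now \eqref{m2} follows from $\sum_{j=0}^n(j+1)^{-2}(n-j+1)^{-2}\le C(n+1)^{-2}$ and the same inequality in $i,k$.
\end{proof}

\begin{proposition}\label{prop:wall}
Assume \eqref{H}. Then $|\pa_x^k\pa_y^mu(0,y)|\le C_{k,m}(1+y)^k$ for all $y>0$, where $C_{k,m}$ depends only on $k,m,\Lambda$ and bounds for the derivatives of $P$. If $|P^{(j)}|\le K^{j+1}j!^s$ on $[-4,1]$ for all $j$, then \eqref{Ckm} holds with $C=C(\Lambda,K,s)$.
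\end{proposition}

\begin{proof}
If $y\ge1$ or $m=0$, this follows from Proposition \ref{prop:high} and Cauchy's estimate. It remains to estimate $\omega=u_y$ for $y\le1$.

\emph{Step 1. The equation on a sector.} By Proposition \ref{prop:high}, after halving $\kappa$, the functions $\omega_k=\pa_x^k\omega(0,\cdot)$ are holomorphic on
\[
S=\bigcup_{0<y_0\le1}\{y\in\mathbb C:\ |y-y_0|<\kappa y_0\}.
\]
They satisfy $|\omega_k|\le C_k$ there, with new constants of the same type. The extensions to different discs agree, because two such discs that meet do so in a convex set containing a real interval. By \eqref{scal}, bounds of this kind hold uniformly for $x$ near $0$, which justifies differentiation under the integrals below. The set $S$ is invariant under $y\mapsto ty$ for $0<t\le1$, so we can define
\[
H_1f(y)=\int_0^1f(ty)\,dt,\qquad H_2f(y)=\int_0^1(1-t)f(ty)\,dt .
\]
Then $u=yH_1\omega$ and $v=-y^2H_2\omega_x$, and \eqref{P} reads
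\begin{equation}\label{om}
\pa_y\omega=P+y^2\big(H_1\omega\,H_1\omega_x-\omega\,H_2\omega_x\big).
\end{equation}
Differentiate $k$ times in $x$, continue analytically to $S$, and integrate in $y$. For some constant $\tau_k$ we get
\begin{gather}
\omega_k(y)=\tau_k+P^{(k)}(0)\,y+y^3\int_0^1t^2\cR_k(ty)\,dt,\label{int}\\
\cR_k=\sum_{i=0}^k\binom ki\big(H_1\omega_{k-i}\,H_1\omega_{i+1}-\omega_{k-i}\,H_2\omega_{i+1}\big).\notag
\end{gather}

\emph{Step 2. Taylor remainders.} For $f$ holomorphic on $S$, let $[f]_n$ be the least $K'\in[0,\infty]$ for which there is a polynomial $\pi$ of degree less than $n$ with $|f-\pi|\le K'|y|^n$ on $S$. Thus $[f]_0=\sup_S|f|$. If $[f]_n<\infty$, then $\pi=\sum_{j<n}f_jy^j$ is unique, and $|f_j|\le[f]_j<\infty$ for $j<n$. Writing $fg=\sum_{j<n}f_jy^jg+(f-\pi)g$, we see that
\[
[fg]_n\le\sum_{j=0}^n[f]_j[g]_{n-j}.
\]
Also $[H_1f]_n\le[f]_n/(n+1)$ and $[H_2f]_n\le[f]_n/(n+1)$. Hence \eqref{int} yields
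\begin{equation}\label{rec}
[\omega_k]_{n+3}\le\frac{[\cR_k]_n}{n+3}\le\frac2{n+3}\sum_{i=0}^k\sum_{j=0}^n\binom ki\frac{[\omega_{i+1}]_j\,[\omega_{k-i}]_{n-j}}{j+1}.
\end{equation}
For $n=1,2$, the identity \eqref{int} also gives $[\omega_k]_n\le|P^{(k)}(0)|+C\sup_S|\cR_k|$. By induction on $n$, all $[\omega_k]_n$ are finite, with bounds depending only on the data.

In the Gevrey case, $[\omega_k]_n\le C^{k+1}k!^s$ for $n\le2$. By \eqref{m1} there are $K_0$ and $B$, independent of $A\ge1$, such that
\begin{equation}\label{ind}
[\omega_k]_n\le K_0M(k,n)\quad\text{for all }k
\end{equation}
holds for $n\le2$. Choose $A$ with $A^3\ge2C_*K_0B$. If \eqref{ind} holds for all indices up to $n$, then \eqref{rec} and \eqref{m2} give it for $n+3$. So it holds for all $n$.

\emph{Step 3. Derivatives.} The operator $\pa_y^n$ annihilates polynomials of degree less than $n$. For $0<y_0\le1$, Cauchy's estimate on the disc $|y-y_0|<\kappa y_0$ therefore gives
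\[
|\pa_y^n\omega_k(y_0)|\le n!\,(\kappa y_0)^{-n}(2y_0)^n[\omega_k]_n=n!\,(2/\kappa)^n[\omega_k]_n .
\]
This bound does not depend on $y_0$. In the Gevrey case it is at most $C^{k+n+1}k!^sn!^{\sigma(s)}$, by \eqref{ind} and \eqref{m1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I\subset(0,X^*)$ be compact. Apply \eqref{scal} at each $x_1\in I$, with $V=1$ and one small $L_1$. By Lemma \ref{lem:size}, \eqref{H} holds with $\Lambda$ independent of $x_1$. Proposition \ref{prop:wall} then gives \eqref{main} and \eqref{Ckm} for $y>0$. Since all derivatives are bounded near the wall, they extend continuously to it.
\end{proof}

\section{Optimality of the estimates}

Let $u$ be smooth up to the wall, and let $b_n(x)=\pa_y^n\omega(x,0)/n!$. Comparing Taylor coefficients in \eqref{om}, we get $b_0=u_y(x,0)$, $b_1=P$, $b_2=0$ and
\begin{equation}\label{gold}
(n+3)b_{n+3}=\sum_{j=0}^nc_{nj}\,b_j'\,b_{n-j},\qquad c_{nj}=\frac1{j+1}\Big(\frac1{n-j+1}-\frac1{j+2}\Big).
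\end{equation}
These are the classical compatibility relations at the wall; compare \cite{Go}. Note that $|c_{nj}|\le1/(j+1)$ and $c_{nn}=1/(n+2)$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We use Lemma \ref{lem:maj} with $s=3\sigma-1\ge2$, so that $\sigma(s)=\sigma$. All functions are evaluated at the given point $x$. Differentiate \eqref{gold} $k$ times and isolate the term that contains $b_n^{(k+1)}$:
\begin{equation}\label{back}
\frac{b_0}{n+2}\,b_n^{(k+1)}=(n+3)b_{n+3}^{(k)}-\sum_{(i,j)\ne(k,n)}\binom kic_{nj}\,b_j^{(i+1)}b_{n-j}^{(k-i)} .
\end{equation}
Let $\epsilon=\tau_*/(48C_*)$. We claim that for suitable $A$ and $B$,
\begin{equation}\label{claim}
|b_n^{(k)}|\le\epsilon M(k,n)\quad\text{for all }(k,n)\ne(0,0).
\end{equation}
By hypothesis $|b_n|\le C^{n+1}n!^{\sigma-1}$. So \eqref{claim} holds for $k=0$ and $n\ge1$ if $A$ is large. Fix such an $A$, and let $B=\max\{1,48A^3/\tau_*\}$.

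We argue by induction in the lexicographic order of $(k,n)$. Every factor on the right of \eqref{back} precedes $(k+1,n)$ in this order, and none of them is the undifferentiated $b_0$. By \eqref{m2} and \eqref{m3},
\begin{align*}
|b_n^{(k+1)}|&\le\frac{(n+2)(n+3)}{\tau_*}\Big(\epsilon+C_*\epsilon^2\frac B{A^3}\Big)M(k,n+3)\\
&\le\frac{24}{\tau_*}\Big(\frac{A^3}B+C_*\epsilon\Big)\epsilon M(k+1,n)\le\epsilon M(k+1,n).
\end{align*}
This proves \eqref{claim}. Taking $n=1$ and using \eqref{m1}, we obtain $|P^{(k)}(x)|\le C^{k+1}k!^s$.
\end{proof}

We next show that bounds uniform in $y$ are false in general.

\begin{proposition}\label{prop:growth}
Let $U=1+x$ and $0<\gamma<1$. There is $u_0\in\cK$ whose solution satisfies $u_x(1,y_n)\ge c\,y_n^{1-\gamma}$, with $c>0$, along a sequence $y_n\to\infty$.
\end{proposition}

\begin{proof}
Choose $u_0\in\cK$ such that $w(0,\psi)=1+\psi^{-\gamma}\sin\psi$ for large $\psi$. For $0\le x\le1$, the function $z=w-U^2$ is a bounded solution of $z_x=\sqrt w\,z_{\psi\psi}$. The barrier $Ce^{Mx}(1+\psi)^{-\gamma}$ gives $|z|\le C(1+\psi)^{-\gamma}$.

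Consider $z_n=(2\pi n)^\gamma z(x,2\pi n+\psi)$. By the H\"older estimate up to $x=0$ and the interior Schauder estimates, this sequence is precompact in $C_{\rm loc}([0,1]\times\mathbb R)$, and in $C^{1,2}_{\rm loc}$ for $x>0$. Every limit is a bounded solution of $z_x=Uz_{\psi\psi}$ with initial value $\sin\psi$, so it equals $e^{-\ell(x)^2}\sin\psi$. Let $y_n\approx n$ be defined by $\psi(1,y_n)=2\pi n$. Then $u_y(1,y_n)=w_\psi/2\ge cy_n^{-\gamma}$ for large $n$.

The Schauder estimates also give $z_x(1,\psi)\to0$ as $\psi\to\infty$. So at $x=1$ we have $\pa_y(v/u)=-w_x/(2w)\to-U'/U$, and hence $v/y\to-1$. The claim now follows from $uu_x=\frac12w_x-vu_y$.
\end{proof}

\section{Uniform estimates for favorable pressure}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Here $U$ is nondecreasing. We first show that
\begin{equation}\label{two}
cU^2\rho(\psi/\ell)\le w\le CU^2\quad\text{for }x\ge1 .
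\end{equation}
The function $w-U^2$ solves $z_x=\sqrt w\,z_{\psi\psi}$. The maximum principle gives $w\le U^2+\sup w(1,\cdot)$, which proves the upper bound.

For the lower bound let
\[
\underline w=U^2\Theta(\zeta),\qquad \zeta=\frac\psi\ell,\qquad \Theta(\zeta)=\epsilon\int_0^\zeta e^{-t^{3/2}}dt,\qquad 0<\epsilon\le\frac19 .
\]
Then $\Theta\approx\epsilon\rho$, $\Theta\le\min\{\epsilon\zeta,1\}$ and $\Theta''=-\frac32\zeta^{1/2}\Theta'$. Since $\ell'/\ell=U/(2\ell^2)$,
\[
\underline w_x-\sqrt{\underline w}\,\underline w_{\psi\psi}=2UU'\Theta-\frac{U^3\Theta'}{2\ell^2}\big(\zeta-3\sqrt{\zeta\Theta}\big)\le2UU'=-2P .
\]
By Lemma \ref{lem:size}(b), $\underline w\le w$ at $x=1$ if $\epsilon$ is small. On the set $\{w<\underline w\}$, the concavity of $\underline w$ gives $(\pa_x-\sqrt w\,\pa_\psi^2)(w-\underline w)\ge0$. So for $\eta>0$ the function $w-\underline w+\eta(x+\psi)$ has no negative minimum on $[1,X]\times[0,\infty)$. Letting $\eta\to0$ proves \eqref{two}.

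Now let $x_1\ge2$, $V=U(x_1)$ and $L_1=L(x_1)/(10+10K_1)$. Since $L(x)\le x$, the interval $[x_1-5L_1,x_1+L_1]$ lies in $[1,\infty)$. On it we have
\[
|L'|=|1-LU'/U|\le1+K_1,\qquad |(\log U)'|\le K_1/L .
\]
Hence $L\approx L_1$, $U\approx V$ and $\ell\approx\sqrt{L_1V}$ on this interval, uniformly in $x_1$.

Apply \eqref{scal}. The derivatives of $\tilde P=-\tilde U\tilde U'$ are bounded on $[-5,1]$ uniformly in $x_1$, and they obey uniform $G^s$ bounds if $K_k=K^kk!^s$. By \eqref{two} and Lemma \ref{lem:size}(a), \eqref{H} holds with $\Lambda$ independent of $x_1$. Since $\sqrt{L_1/V}\approx\delta(x_1)$, the theorem follows from Proposition \ref{prop:wall}.
\end{proof}

\section{Local regularity}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
(a) The equation is invariant under $(u,v,p)(x,y)\mapsto(-u,v,p)(-x,y)$, so we may assume $u_y(x_1,0)>0$. Then $u\approx y$ and $w\approx\psi$ near $(x_1,0)$. By \eqref{scal}, we may assume that this holds on $[-5,2]\times(0,4]$ in the variables $(x,\psi)$, with $x_1=0$. For $\psi>0$, the function $w$ is smooth by interior parabolic regularity.

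\emph{Step 1. Reduction to the half line.} Let $0\le\zeta(\psi)\le1$ be smooth, with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. The function $\hat w=\zeta w+1-\zeta\approx\rho$ solves \eqref{VM} with a smooth right side $-2\hat P(x,\psi)$. Here $\hat P=P$ for $\psi\le2$ and $\hat P=0$ for $\psi\ge3$. Section \ref{sec:low} applies to $\hat w$, because it uses only that the right side is bounded and Lipschitz.

In Lemma \ref{lem:par} we make two changes. We let $\cX$ consist of the bounded Lipschitz functions on $D$ that vanish for $x\le-1$. In \eqref{par} and in the definitions of $J$ and $\cN$, we replace $\rho$ by $\hat\rho(\psi)=\rho(\psi)\zeta(2\psi)$. This function equals $\rho$ for $\psi\le1$ and vanishes for $\psi\ge\frac32$. So for small $\mu$,
\[
\hat P(x+\lambda\chi,\psi+\mu\chi\hat\rho)=\hat P(x+\lambda\chi,\psi).
\]
The proof of Lemma \ref{lem:par} is then unchanged, with $g_\lambda=\hat P(x+\lambda\chi,\psi)-\hat P(x,\psi)$.

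Consequently Proposition \ref{prop:high} holds whenever $\psi_0\le1$, and Proposition \ref{prop:wall} holds for $y$ in an interval $(0,y_*]$. The bounds on $P^{(j)}$ are replaced by bounds on the Lipschitz norms of $\pa_x^j\hat P$. All this is uniform for base points $x$ near $0$, so $u$ is smooth up to the wall. Moreover, \eqref{par} with $\lambda=0$ shows that $w$ is analytic in $\psi\in(0,1)$, locally uniformly for $x$ near $0$.

\emph{Step 2. Interior Gevrey regularity in $x$.} Let $p\in G^s$ with $s\ge2$. Fix $x$ near $0$ and $\psi_0\in(0,1)$. Take a disc $|\psi-\psi_0|<R\le1$ on which $w(x,\cdot)$ is holomorphic and bounded, with real part bounded away from zero. Let $w_k,a_k,P_k$ be the Taylor coefficients of $w,\sqrt w,P$ at $x$. They extend holomorphically to the disc through the relations
\[
(k+1)w_{k+1}=\sum_{j=0}^ka_{k-j}w_j''-2P_k,\qquad 2a_0a_k=w_k-\sum_{0<j<k}a_ja_{k-j}\quad(k\ge1\text{ in the second}).
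\]
We use Nagumo's norms $|f|_n=\sup(R-|\psi-\psi_0|)^n|f|$. By Cauchy's estimate, $|f''|_{2j+2}\le C(j+1)^2|f|_{2j}$. Put $h_k=(|w_k|_{2k}+|a_k|_{2k})/k!^{s-1}$. Since $s\ge2$, we have $(k+1)(k-j)!^{s-1}j!^{s-1}\le(k+1)!^{s-1}$. It follows that
\[
h_k\le C^k+C\sum_{j=0}^{k-1}h_jh_{k-1-j}+C\sum_{j=1}^{k-1}h_jh_{k-j},\qquad k\ge1 .
\]
So $\sum_{k\ge1}h_kt^k$ is majorized by the solution of
\[
h=\frac{Ct}{1-Ct}+Ct(h_0+h)^2+Ch^2,\qquad h(0)=0,
\]
which is analytic at $t=0$ by the implicit function theorem. Thus $h_k\le C^{k+1}$. Therefore $w$ and each of its $\psi$-derivatives are of class $G^s$ in $x$, locally uniformly for $x$ near $0$ and $0<\psi<1$.

Now repeat Step 1 on a smaller neighborhood, chosen so that the new strip $2\le\psi\le3$ lies in this region. The Lipschitz norm of the new $\pa_x^j\hat P$ is at most $K^{j+1}j!^s$, so \eqref{Ckm} follows.

(b) Let $b_0=\tau$, $b_1=P$ and $b_2=0$, and define $b_n$ for $n\ge3$ by \eqref{gold}. Near $x_1$, the numbers $|b_n^{(k)}|$ satisfy the recursive inequality \eqref{rec}. The induction that proved \eqref{ind}, with $s=2$, gives $|b_n^{(k)}|\le C^{k+n+1}k!^2$. So $\omega=\sum b_ny^n$ converges with all its derivatives for small $y$, and it solves \eqref{om}. Take $u=\int_0^y\omega$ and $v=-\int_0^yu_x$.
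\end{proof}

We close with the example announced in the introduction. Let $f$ be the local analytic solution of
\[
f'''=2(f')^2-\tfrac32ff'',\qquad f(0)=f'(0)=0,\qquad f''(0)=1 .
\]
Define the stream function to be $x^{3/2}f(y\sqrt x)$ for $x>0$ and $0$ for $x\le0$. This gives a classical solution near the origin with constant pressure, and $u_y$ is continuous up to the wall. Its wall shear is $\max\{x,0\}^{5/2}$, which is not smooth. So Theorem \ref{thm:loc}(a) can fail at a point where the wall shear vanishes.

\begin{thebibliography}{99}

\bibitem{A1} S. Angenent, \emph{Analyticity of the interface of the porous media equation after the waiting time}, Proc. Amer. Math. Soc. 102 (1988), 329--336.

\bibitem{A2} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{DM} A.-L. Dalibard and N. Masmoudi, \emph{Separation for the stationary Prandtl equation}, Publ. Math. IH\'ES 130 (2019), 187--297.

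\bibitem{DGIM} K. G. Duong, T.-E. Ghoul, S. Iyer and Y. Maekawa, \emph{Boundary-layer separation beyond the square-root law}, arXiv:2610.01689.

\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003.

\bibitem{GZ} C. Gao and C. Zhao, \emph{Sharp asymptotic behavior of the steady pressure-free Prandtl system}, arXiv:2504.11870.

\bibitem{Go} S. Goldstein, \emph{Concerning some solutions of the boundary layer equations in hydrodynamics}, Proc. Cambridge Philos. Soc. 26 (1930), 1--30.

\bibitem{GI} Y. Guo and S. Iyer, \emph{Regularity and expansion for steady Prandtl equations}, Comm. Math. Phys. 382 (2021), 1403--1447.

\bibitem{I1} S. Iyer, \emph{On global-in-$x$ stability of Blasius profiles}, Arch. Ration. Mech. Anal. 237 (2020), 951--998.

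\bibitem{I2} S. Iyer, \emph{Stability of the favorable Falkner--Skan profiles for the stationary Prandtl equations}, arXiv:2403.07791.

\bibitem{JLY1} H. Jia, Z. Lei and C. Yuan, \emph{Sharp asymptotic stability of Blasius profile in the steady Prandtl equation}, arXiv:2408.13747.

\bibitem{JLY2} H. Jia, Z. Lei and C. Yuan, \emph{Global well-posedness and regularity of the dynamical Prandtl equation}, arXiv:2606.13134.

\bibitem{JRX} T. Jin, X. Ros-Oton and J. Xiong, \emph{Optimal regularity and fine asymptotics for the porous medium equation in bounded domains}, arXiv:2211.06124.

\bibitem{Kr} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

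\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{Se} J. Serrin, \emph{Asymptotic behavior of velocity profiles in the Prandtl boundary layer theory}, Proc. Roy. Soc. London Ser. A 299 (1967), 491--507.

\bibitem{SWZ} W. Shen, Y. Wang and Z. Zhang, \emph{Boundary layer separation and local behavior for the steady Prandtl equation}, Adv. Math. 389 (2021); arXiv:1904.08055.

\bibitem{WZ} Y. Wang and Z. Zhang, \emph{Global $C^\infty$ regularity of the steady Prandtl equation with favorable pressure gradient}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021); arXiv:1912.08402.

\bibitem{WZ2} Y. Wang and Z. Zhang, \emph{Asymptotic behavior of the steady Prandtl equation}, arXiv:2109.02848.

\bibitem{We} H. Weyl, \emph{On the differential equations of the simplest boundary-layer problems}, Ann. of Math. 43 (1942), 381--407.

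\end{thebibliography}

\end{document}
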